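\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Laws}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\HIp}{{H_{\mathrm{I}}^{+}}}
\newcommand{\HIIp}{{H_{\mathrm{II}}^{+}}}
\newcommand{\HIIIA}{{H_{\mathrm{III}}^{A}}}

\title[Independence preservation and time reversal]{Independence-Preserving Maps of Maximal Rank and Time Reversal of Markov Chains}
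\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper classifies, in every dimension, the maps that preserve independence for a family of probability laws with the largest possible number of parameters.

Let $F$ be a real-analytic diffeomorphism between two products of $n\geq2$ open intervals. Suppose that for $0<k<n$ no $k$ outputs are functions of only $k$ inputs. Then the product laws with positive continuous densities that $F$ sends to product laws depend on at most $n+1$ parameters.

Equality holds if and only if, after a reparametrization of each coordinate, $F$ is either an orthogonal matrix or the map sending the jump rates of a finite Markov chain to those of its time reversal, where the chain is assembled from seven explicit gates. In particular $F$ is then birational, and the only laws that occur are the Gaussian, gamma, beta prime, generalized inverse Gaussian, Kummer and generalized beta prime laws.

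The proof attaches to $F$ a curve of degree $2n$ in $\PP^n$, shows that it is a union of lines and conics, and reads the Markov chain off the way in which these meet.
\end{abstract}

\maketitle

\section{Introduction}

Several standard families of laws are singled out by the requirement that a given transformation send independent variables to independent variables. Linear maps lead to Gaussian laws, by the Kac--Bernstein and Darmois--Skitovich theorems \cite{KLR}. The map $(x+y,x/y)$ leads to gamma laws \cite{Luk}, and the Matsumoto--Yor map to generalized inverse Gaussian (GIG) laws \cite{MY,LW00}. Kummer and generalized beta laws appear in \cite{KV}. Sasada and Uozumi \cite{SU} derived most of the planar examples from the Yang--Baxter maps $\HIp$, $\HIIp$ and $\HIIIA$, whose laws are characterized in \cite{KLPW,KW,LW24}.

Examples in more than two variables have arisen in unrelated contexts. They include the parameter independence of Dirichlet laws \cite{GH}, the Matsumoto--Yor property on trees \cite{MW}, and the Burke property of the log-gamma polymer \cite{Sep}. Sabot \cite{Sab} discovered that the time reversal of a Dirichlet environment with divergence-free weights is again a Dirichlet environment; see also \cite{ST}. Poudevigne \cite{Pou} proved a converse, and Orenshtein and Sabot \cite{OS} extended the property to hypergeometric environments.

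Each of these works starts from a given map, or from maps of a prescribed shape. The opposite question is which maps have such a property at all. Gyotoku \cite{Gyo} observed that for a planar map the logarithms of ratios of preserved densities are Abelian relations of a $4$-web. He deduced that there are at most three parameters, and proposed to use web geometry to classify the planar maps having three.

This paper solves the classification problem for probability laws in any number $n$ of variables. Call a real-analytic diffeomorphism $F$ between products of intervals irreducible if, for $0<k<n$, no $k$ of its outputs are functions of only $k$ inputs. Let $r(F)$ be the number of parameters of the family of product laws with positive continuous densities whose images under $F$ are product laws. Theorem~\ref{thm:main}, the main result, states that an irreducible map satisfies
\[
r(F)\leq n+1,
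\]
and that, up to coordinatewise changes of variables, equality holds exactly for orthogonal matrices and for the time reversals of an explicit class of finite Markov chains. Thus time reversal is the only non-Gaussian mechanism that produces more parameters than variables, and no laws arise in higher dimensions beyond those already seen in the plane. No rationality of $F$ is assumed, and the associated web need not be nonsingular or in general position. Reducible maps are treated in Corollary~\ref{cor:reducible}. Section~\ref{sec:applications} gives the chains behind the classical maps and the Yang--Baxter maps.

The passage from densities to Abelian relations is taken from \cite{Gyo}. For $2n$ foliations in general position, the bound $n+1$ is a case of Chern's bound, and the algebraization of extremal webs goes back to Lie and Wirtinger; see \cite{Lit,PP}. The residue count in Section~\ref{sec:residues} is a form of Rosenlicht duality \cite[Chapter~IV]{Ser}. The fact that time reversals preserve independence is due to \cite{Sab,OS} for three of the seven gates, and the other four are confluent forms of these. The main contribution here is the converse. Its proof shows that a preserved measure forces the curve of the web to split into lines and conics, and that the global hypotheses turn this configuration into a Markov chain.

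\section{Webs, networks and the classification}

\subsection{Product measures and Abelian relations}

Throughout, $I=I_1\times\dots\times I_n$ and $J=I_{n+1}\times\dots\times I_{2n}$ are products of open intervals, $n\geq2$, and $F\colon I\to J$, $F(x)=u$, is a real-analytic diffeomorphism. The $x_i$ are the \emph{inputs} and the $u_j$ the \emph{outputs}. Write $(z_1,\dots,z_{2n})=(x,u)$ and regard these as functions on $I$; they define the web of $F$. Put $\eps_k=1$ for inputs and $\eps_k=-1$ for outputs.

Let $\Laws(F)$ be the set of tuples $(\mu_k)_{k=1}^{2n}$ of probability measures on the $I_k$, with positive continuous densities $\exp\psi_k$, such that
\[
F_\#(\mu_1\otimes\dots\otimes\mu_n)=\mu_{n+1}\otimes\dots\otimes\mu_{2n}.
\]
Allowing unnormalized densities, this condition reads
\begin{equation}\label{eq:density}
\sum_k\eps_k\psi_k(z_k)=\log|\det DF|+\text{constant}.
\end{equation}

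\begin{definition}
An \emph{Abelian relation} is a tuple of functions $(\Phi_k)$, each taken modulo constants, such that $\sum_k\Phi_k(z_k)$ is constant. Two members of $\Laws(F)$ give the Abelian relation $\Phi_k=\eps_k(\psi_k-\tilde\psi_k)$. Let $V(F)$ be the real span of the relations so obtained, and let $r(F)=\dim V(F)$.
\end{definition}

By H\"older's inequality, $\Laws(F)$ is convex in the coordinates $\psi_k$. If it is nonempty, then $r(F)$ is its dimension as a convex set.

\begin{definition}
A \emph{block} of size $m\geq1$ consists of $m$ inputs and $m$ outputs such that these outputs depend only on these inputs. The map $F$ is \emph{irreducible} if it has no block of size less than $n$. Two maps are \emph{equivalent} if they differ by real-analytic diffeomorphisms of the single coordinates and by permutations of the inputs and of the outputs.
\end{definition}

In a block $\mathcal B$, the differentials of the inputs and those of the outputs span the same space. Hence $F$ induces a diffeomorphism $F_{\mathcal B}$ between the corresponding products of intervals, and a nonempty intersection of blocks is a block. Equivalence preserves irreducibility and $r(F)$.

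\subsection{Networks and their reversal maps}

Consider a finite set of states of two kinds: \emph{transit states}, written $a,a',b,b'$, and \emph{holding states}, written $p,p'$. A \emph{gate} is an array whose rows and columns are labelled by states in one of the following seven ways. Different letters within one gate denote different states.
\[
\begin{array}{l|cc|cc|ccc}
&\text{split}&\text{source}&\text{merge}&\text{sink}&\text{crossing}&\text{bypass}&\text{bridge}\\ \hline
\text{rows}&a&p&a,a'&p,a&a,a'&p,a&p,p'\\
\text{columns}&b,b'&p,b&b&p&b,b'&p,b&p,p'
\end{array}
\]
According to its shape, a gate carries an input $x>0$, an output $u>0$, or both, and its \emph{pattern} is
\[
\begin{pmatrix}1&x\end{pmatrix},\qquad
\begin{pmatrix}1\\u\end{pmatrix},\qquad\text{or}\qquad
\begin{pmatrix}1&x\\u&\kappa xu\end{pmatrix}.
\]
Here $\kappa>0$ is a constant belonging to the gate. An entry with row label $s$ and column label $s'\neq s$ is an \emph{arrow} $e$ from $e^-=s$ to $e^+=s'$.

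\begin{definition}
A \emph{network} is a finite collection of gates in which every transit state labels exactly one row and exactly one column, and whose arrows form a strongly connected directed multigraph on the states.
\end{definition}

The \emph{forward rate} $q(e)$ of an arrow is its entry in the pattern, divided by the sum of its row if $e^-$ is a transit state, and by the entry $(e^-,e^-)$ if $e^-$ is a holding state. The \emph{backward rate} $\hat q(e)$ is defined in the same way from the column of $e$ and the state $e^+$. Forward rates depend only on inputs, and backward rates only on outputs. For instance, a split has forward rates $1/(1+x)$ and $x/(1+x)$, a source has forward rate $x$, and a bridge has forward rates $x$ and $1/(\kappa x)$.

\begin{lemma}\label{lem:reversal}
Fix the inputs $x$ of a network, and let $\pi$ be a stationary measure of the Markov chain with jump rates $q$. There is a unique choice of outputs $u=R(x)$ such that
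\begin{equation}\label{eq:reversal}
\pi(e^-)\,q(e)=\pi(e^+)\,\hat q(e)\qquad\text{for every arrow }e.
\end{equation}
The numbers of inputs and outputs are equal, say to $n$, and $R$ is a birational real-analytic diffeomorphism of $(0,\infty)^n$.
\end{lemma}

\begin{proof}
The measure $\pi$ is positive and unique up to a factor. Once normalized, it is rational and analytic in $x$. Fill each gate with the fluxes $m(e)=\pi(e^-)q(e)$, putting $\pi(p)$ in the entries $(p,p)$. Each row is then proportional to the corresponding row of the pattern. So the filled array is a multiple of the pattern, for a unique $u$ if the gate has an output. By stationarity, the column of a transit state $b$ has sum $\pi(b)$. This gives \eqref{eq:reversal}. The same $\pi$ is stationary for the reversed arrows with rates $\hat q$, so exchanging rows and columns gives the inverse map.
\end{proof}

The map $R$ is called the \emph{reversal map} of the network.

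To describe its laws, form a directed graph $\Gamma$. Its vertices are the holding states, the splits, the merges and the crossings; each source, sink or bypass is identified with its holding state. Its edges are the bridges, directed from $p$ to $p'$, and the transit states, each directed from the gate where it labels a column to the gate where it labels a row. A \emph{flow} $w$ consists of a real circulation on $\Gamma$, that is, a divergence-free function on the edges, together with a real number $w(p)$ for each holding state. The value on a transit state $a$ is written $w(a)$, and the value on a given bridge is written $j$. A flow is \emph{positive} if $w(s)>0$ for every state $s$.

\begin{lemma}\label{lem:flows}
The flows form a space of dimension $n+1$. Every flow $w$ lifts to a circulation $\alpha$ on the arrows which carries $w(a)$ through each transit state $a$ and has net value $j$ on each bridge. If $w$ is positive, then $\alpha$ can be chosen positive. These statements only require the graph of arrows to be connected.
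\end{lemma}

\begin{proof}
Since $\Gamma$ is connected, the dimension is
\[
1+\#\{\text{transit states}\}+\#\{\text{bridges}\}-\#\{\text{splits, merges, crossings}\}.
\]
Count the transit states as column labels. Then each gate contributes $1$ if it has an input and $0$ otherwise. The lift is chosen gate by gate, by prescribing the sums of $\alpha$ along transit rows and columns, or the difference of its two values on a bridge. For positive $w$ each of these small systems has a positive solution.
\end{proof}

A flow defines the following densities with respect to $\dd x/x$ and $\dd u/u$, and it can be recovered from them.
\begin{equation}\label{eq:laws}
\begin{array}{ll}
\text{split:}& x^{w(b')}(1+x)^{-w(a)}\\[2pt]
\text{merge:}& u^{w(a')}(1+u)^{-w(b)}\\[2pt]
\text{source:}& x^{w(b)}\exp(-w(p)x)\\[2pt]
\text{sink:}& u^{w(a)}\exp(-w(p)u)\\[2pt]
\text{crossing:}& x^{w(b')}(1+x)^{-w(a)}(1+\kappa x)^{-w(a')}\\
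& u^{w(a')}(1+u)^{-w(b)}(1+\kappa u)^{-w(b')}\\[2pt]
\text{bypass:}& x^{w(b)}(1+\kappa x)^{-w(a)}\exp(-w(p)x)\\
& u^{w(a)}(1+\kappa u)^{-w(b)}\exp(-w(p)u)\\[2pt]
\text{bridge:}& x^{j}\exp\bigl(-w(p)x-w(p')/(\kappa x)\bigr)\\
& u^{-j}\exp\bigl(-w(p)u-w(p')/(\kappa u)\bigr)
\end{array}
\end{equation}
These are beta prime, gamma, generalized beta prime, Kummer and GIG densities.

The next lemma is used in both directions of the classification. It is an instance of the push-forward principle for canonical forms proposed in \cite[Heuristic~4.1]{ABL}, and the proof is a standard argument with toric valuations.

\begin{lemma}\label{lem:orthant}
A birational diffeomorphism $G$ of $(0,\infty)^n$ preserves the measure $\prod_i\dd x_i/x_i$ up to a constant factor.
\end{lemma}

\begin{proof}
Let $u=G(x)$, and consider $\Omega=\bigwedge_j\dd u_j/u_j$ as a rational form on the space $(\PP^1)^n$ of the complex variables $x$. Its poles are at most simple. Suppose that it has a pole along a prime divisor $E$ other than the divisors $x_i\in\{0,\infty\}$. The orders of the $u_j$ along $E$ are not all zero. After a unimodular monomial change of $u$, which preserves the orthant and $\pm\Omega$, they are $(d,0,\dots,0)$ with $d>0$.

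The residue of $\Omega$ is $d$ times the restriction of $\bigwedge_{j\geq2}\dd u_j/u_j$ to $E$. It is nonzero, so $u_2,\dots,u_n$ are algebraically independent on $E$. Hence the order along $E$ equals $d$ times the order along $u_1=0$, on $\CC[u]$ and therefore on $\CC(u)=\CC(x)$. So every $x_i$ is regular and nonzero at a general point $(0,u_2,\dots,u_n)$ with $u_2,\dots,u_n>0$. As $u_1\downarrow0$, the point $G^{-1}(u)$ then converges inside the orthant, which contradicts the continuity of $G$.

Thus the quotient of $\Omega$ by $\bigwedge_i\dd x_i/x_i$ has no poles on $(\PP^1)^n$, and is constant.
\end{proof}

\begin{proposition}\label{prop:direct}
For every positive flow, the measures \eqref{eq:laws} are finite and their normalizations belong to $\Laws(R)$. For any other flow, one of them is infinite. In particular $r(R)\geq n+1$.
\end{proposition}

\begin{proof}
Lift $w$ to $\alpha$ and put
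\begin{equation}\label{eq:likelihood}
\begin{aligned}
L^w(x)&=\sum_e\bigl(\alpha(e)\log q(e)-w(e^-)\,q(e)\bigr),\\
\hat L^w(u)&=\sum_e\bigl(\alpha(e)\log\hat q(e)-w(e^+)\,\hat q(e)\bigr).
\end{aligned}
\end{equation}
The total rate out of a transit state is $1$. So, up to constants, $\exp L^w$ and $\exp\hat L^w$ are the products of the input and of the output densities in \eqref{eq:laws}. By \eqref{eq:reversal}, $\log q-\log\hat q$ is a gradient, and its sum against the circulation $\alpha$ vanishes. Also, time reversal preserves the total rate out of each state. Hence $L^w=\hat L^w\circ R$, and Lemma~\ref{lem:orthant} gives \eqref{eq:density}.

Finiteness is read off from \eqref{eq:laws}. Note that if $w$ vanishes at a holding state of a bypass or a bridge, then the conditions for its input and its output contradict each other. Finally, the positive flows form an open set, which is nonempty because a stationary flux defines one.
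\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{thm:main}
Let $F$ be irreducible. Then $r(F)\leq n+1$. Equality holds if and only if $F$ is equivalent to
\begin{enumerate}
\item an orthogonal linear map of $\R^n$, or
\item the reversal map of a network.
\end{enumerate}
In the corresponding coordinates, $\Laws(F)$ is given in case \textup{(1)} by the Gaussian inputs with arbitrary means and a common variance, and in case \textup{(2)} by the laws \eqref{eq:laws} of the positive flows.
\end{theorem}

\begin{corollary}\label{cor:reducible}
Suppose only that no output of $F$ is a function of a single input. Let $N$ be the number of minimal blocks $\mathcal B$ for which $F_{\mathcal B}$ is equivalent to an orthogonal map or a reversal map. Then
\[
r(F)\leq n+N\leq 3n/2.
\]
In particular, such a block exists whenever $r(F)>n$.
\end{corollary}

\begin{remark}
No comparable list exists below the threshold $n+1$. Already in the plane, the two-parameter examples of \cite{Gyo} depend on arbitrary functions. Laws without positive continuous densities are not considered in this paper.
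\end{remark}

\section{Proof of the classification}

\subsection{The rank bound}

In this subsection $F$ has no block of size one. Call a point of $I$ \emph{generic} if every $\partial u_j/\partial x_i$ that does not vanish identically is nonzero there. Generic points form a dense open set, on which no two of the $\dd z_k$ are proportional.

\begin{lemma}\label{lem:local}
The following hold at a generic point.
\begin{enumerate}
\item The support of a nontrivial relation $\sum_k\lambda_k\dd z_k^2=0$ is a block.
\item If a nonzero germ of analytic Abelian relation has all $\Phi_k'=0$ at the point, then $\lambda_k=\Phi_k''$ is such a nontrivial relation.
\item If $F$ is irreducible, the germs of complex-valued analytic Abelian relations form a space of dimension at most $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a nontrivial relation $\sum_k\lambda_k\dd z_k^m=0$ with $m\geq2$, supported on a set $S$ of inputs and a set $S'$ of outputs. It equates a form of degree $m$ in the $\dd x_i$, $i\in S$, with a form in the $\dd u_j$, $j\in S'$. Taking partial derivatives of order $m-1$ shows that these two sets of covectors have the same span. At a generic point this means that $(S,S')$ is a block, which proves (1).

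Taking Hessian determinants in these $|S|$ variables shows that $\prod_S\dd x_i^{m-2}$ and $\prod_{S'}\dd u_j^{m-2}$ are proportional. For $m\geq3$ this contradicts unique factorization. Now (2) follows by taking the terms of lowest order in the Abelian relation.

The vector $(\Phi_k')$ is a linear relation among the $\dd z_k$, so it lies in a space of dimension $n$. If $F$ is irreducible, every nontrivial quadratic relation has full support, so these relations form a space of dimension at most one. This proves (3).
\end{proof}

Call a level set of $z_k$ a \emph{wall} if, for some $l\neq k$, the form $\dd z_k\wedge\dd z_l$ vanishes at all of its points. The components of the complement of the walls are the \emph{cells}.

\begin{lemma}\label{lem:walls}
Each cell, and its image under $F$, is a product of intervals. Every continuous solution of \eqref{eq:density} is analytic on the cells. An element of $V(F)$ is determined by its germ at a generic point.
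\end{lemma}

\begin{proof}
The values of $z_k$ on its walls do not accumulate in $I_k$, since otherwise some $\dd z_k\wedge\dd z_l$ would vanish identically. All level sets are connected hypersurfaces, and $z_l$ is constant on a wall as above, so the wall is an entire level set of $z_l$. Thus each wall is a level set of exactly one input and exactly one output. This gives the first assertion.

A level set of $z_k$ that is not a wall contains a point at which $\dd z_k$ is proportional to no other $\dd z_l$. The analytic wave front set of $\psi_l(z_l)$ lies in $\R\dd z_l$ \cite[Sections~8.4--8.5]{Hor}. By \eqref{eq:density}, that of $\psi_k(z_k)$ is therefore empty at this point. So $\psi_k$ is analytic at this level.

An element of $V(F)$ with zero germ at a generic point has constant entries on the cell of that point. Pass to an adjacent cell, across a wall common to $z_k$ and $z_l$. Only the ranges of $z_k$ and $z_l$ change, so $\Phi_k(z_k)+\Phi_l(z_l)$ is constant on the new cell, and hence both terms are constant. By iteration and continuity, all entries are constant everywhere.
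\end{proof}

Lemmas~\ref{lem:local} and~\ref{lem:walls} give $r(F)\leq n+1$ for irreducible $F$. Orthogonal maps preserve an $(n+1)$-parameter Gaussian family, and reversal maps are covered by Proposition~\ref{prop:direct}. So irreducible maps of either kind attain the bound, and their laws are as stated in Theorem~\ref{thm:main}. It remains to prove the converse.

\subsection{Lines and conics}

Until the end of the proof of Lemma~\ref{lem:network}, assume that $F$ is irreducible, that $r(F)=n+1$, and that there are no walls. Write $V=V(F)$, and denote the entries of $w\in V$ by $\Phi_k^w$. Fix a generic point $x^\circ$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:all}
\text{every germ of analytic Abelian relation at $x^\circ$ belongs to $V_\CC=V\otimes\CC$.}
\end{equation}

Define $\gamma_k\colon I_k\to V^*$ by $\gamma_k(z)(w)=(\Phi_k^w)'(z)$. Since the bound in Lemma~\ref{lem:local} is attained, for $x$ near $x^\circ$ the $n$ vectors $\gamma_k(z_k)$ of the inputs are linearly independent, and so are those of the outputs. Both sets have the same annihilator, spanned by a vector $h(x)\in V$ depending analytically on $x$. Moreover,
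\begin{equation}\label{eq:quadric}
\sum_k\lambda_k\dd z_k^2=0,\qquad \lambda_k=\gamma_k'(z_k)(h)\neq0 .
\end{equation}
Taking determinants gives
\begin{equation}\label{eq:jacobian}
(\det DF)^2=\prod_k|\lambda_k|^{\eps_k}.
\end{equation}
Differentiating $\gamma_k(z_k)(h)=0$ gives $\gamma_k(z_k)(\dd h)=-\lambda_k\dd z_k$. Hence $x\mapsto[h(x)]$ is a local diffeomorphism into the space $\PP(V)$ of hyperplanes of $\PP(V^*)$. The $2n$ arcs $[\gamma_k]$ meet the hyperplane $h(x)$ transversally, at the points with parameters $z_k$. These points are distinct because no two $\dd z_k$ are proportional.

The converse of Abel's theorem is needed in the following form; see \cite{Gri} and \cite[Chapter~4]{PP}.

\begin{lemma}\label{lem:abel}
Let $d$ germs of smooth holomorphic curves in $\PP^n$ meet a hyperplane $H_0$ transversally at distinct points, and let $P_k(H)$ be their intersections with a nearby hyperplane $H$. Suppose that they carry nonzero holomorphic $1$-forms $\omega_k$ with $\sum_kP_k^*\omega_k=0$. Then the germs lie on a reduced algebraic curve of degree $d$, and the $\omega_k$ are restrictions of one rational form on this curve.
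\end{lemma}

Choose $w_0\in V$ with all $\gamma_k(z_k)(w_0)\neq0$ at $x^\circ$, and apply the lemma to the complexified arcs and the forms $\dd\Phi_k^{w_0}$. This gives a curve $C\subset\PP(V_\CC^*)$ of degree $2n$ and a rational form $\omega^{w_0}$. For every $w$, the rational form $\omega^w=(w/w_0)\,\omega^{w_0}$ restricts to $\dd\Phi_k^w$ on the $k$-th arc. An irreducible component $c$ of degree $d_c$ contains exactly $d_c$ of the arcs. Write $k\in c$ if it contains the $k$-th one.

\begin{lemma}\label{lem:conics}
Every component of $C$ is a line or a smooth conic. Each conic carries one input and one output.
\end{lemma}

\begin{proof}
It suffices to show that $\eps_k=-\eps_l$ whenever $k\neq l$ belong to the same component $c$.

Let $\mathcal U$ be the set of hyperplanes that are transverse to $C$ and avoid its singular points, the zeros of $w_0$, and the zeros and poles of $\omega^{w_0}$. Use local primitives $\zeta$ of $\omega^{w_0}$ as coordinates on $C$. Let $\zeta_i(h)$ be the coordinate of the $i$-th point of the hyperplane section, and let $\Lambda_i(h)$ be the value of $\dd(h/w_0)/\dd\zeta$ there. Near $x^\circ$, the quotient $\Lambda_i/\lambda_i$ is a function of $\zeta_i$ alone. So \eqref{eq:density} and \eqref{eq:jacobian} give analytic germs $f_i$ with
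\begin{equation}\label{eq:continued}
\sum_i\eps_i\log\Lambda_i=\sum_if_i(\zeta_i).
\end{equation}

Each $f_i(\zeta_i)$ continues analytically along every path in $\mathcal U$. Indeed, on $\mathcal U$ the $\dd\zeta_i$ are nonzero and pairwise nonproportional, so their symmetric powers of order $m=2n-1$ are linearly independent. The derivatives of order $m$ of \eqref{eq:continued} therefore express each $f_i^{(m)}(\zeta_i)$ in terms of lower derivatives. Thus the vector $(f_i^{(\nu)}(\zeta_i))_{i,\,\nu<m}$ satisfies an inhomogeneous linear system of first order, with coefficients holomorphic on a ball around any given point of the path. A germ of solution of such a system extends to the whole ball.

Suppose that $d_c\geq2$. By biduality, a general hyperplane tangent to $c$ has one simple tangency, is transverse to $C$ elsewhere, and avoids the finite set excluded above. The monodromy of the hyperplane sections of an irreducible curve is the full symmetric group \cite[Chapter~III, \S1]{ACGH}. So \eqref{eq:continued} can be continued to the vicinity of such a hyperplane in such a way that $k$ and $l$ are the two points that collide.

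Use the same coordinate $\zeta$ for these two points, and pass to the local double cover on which they are ordered. There $\zeta_k$ and $\zeta_l$ are part of a coordinate system. The functions $\Lambda_k$ and $\Lambda_l$ are units times $\delta=\zeta_k-\zeta_l$, and the other $\Lambda_i$ are units. So the real part of the left side of \eqref{eq:continued} is $(\eps_k+\eps_l)\log|\delta|+O(1)$.

No $\zeta_i$ is constant on $\{\delta=0\}$, because the tangent hyperplanes of $c$ do not all pass through one point. Take a small ball centred at a general point of $\{\delta=0\}$, on which $\dd\zeta_i\wedge\dd\delta\neq0$ for all $i$. On the half-ball $\operatorname{Re}\delta>0$, the function $f_i(\zeta_i)$ is single-valued and holomorphic. It is constant along the flow of a vector field that fixes $\zeta_i$ and increases $\operatorname{Re}\delta$ at unit speed. In a fixed short time, this flow carries all points of the half-ball near the centre into a compact subset of the half-ball. Hence the right side of \eqref{eq:continued} is bounded near the centre, and $\eps_k+\eps_l=0$.
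\end{proof}

\subsection{Residues}\label{sec:residues}

Each component $c$ contains a real arc, so it is isomorphic to $\PP^1$ over $\R$. Choose a real coordinate $t$ on it for which $t=\infty$ is a general point, and let $t_k$ be the coordinate of the $k$-th point of a hyperplane section. Restriction of linear forms to $c$ is a surjection $w\mapsto w_c(t)$ from $V$ onto the polynomials of degree at most $d_c$. On $c$,
\[
\omega^w=w_c(t)\,\frac{N_c(t)}{D_c(t)}\dd t,\qquad \deg D_c=\deg N_c+d_c+2,
\]
with coprime real polynomials $N_c$ and $D_c$.

The zeros of $D_c$ are called the \emph{poles} of $c$, and their multiplicities are their \emph{orders}. A point $P\in\PP(V_\CC^*)$ is a \emph{junction} if it is a pole of some component. Let $\ell_P$ be a linear form on $V_\CC$ representing $P$, chosen real if $P$ is real. Two components are \emph{adjacent} if some junction is a pole of both.

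Let $A=\bigoplus_c\CC[t]/(D_c)$. Grouping the poles by junction gives $A=\bigoplus_PA_P$, where $\dim A_P$ is the sum of the orders of the poles at $P$. Let $W$ be the space of tuples of forms $\eta=(g_c\dd t/D_c)_c$ with $\deg g_c\leq\deg D_c-2$. For $f\in A$ and $\eta\in W$, let $\langle f,\eta\rangle_P$ be the sum of the residues of $f\eta$ at the poles lying at $P$, and put $\langle f,\eta\rangle=\sum_P\langle f,\eta\rangle_P$. Fix $h_0\in V$ vanishing at no junction. Let $B_P\subset A_P$ be the subalgebra generated by the functions $w/h_0$, $w\in V_\CC$, and put $B=\bigoplus_PB_P$.

\begin{lemma}\label{lem:residues}
\leavevmode
\begin{enumerate}
\item The map $w\mapsto\omega^w$ identifies $V_\CC$ with $\{\eta\in W:\langle B,\eta\rangle=0\}$.
\item Any two components are joined by a chain of adjacent components.
\item Every $N_c$ is constant, and $2\dim B_P=\dim A_P$ for every junction $P$.
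\item A point common to two components is a pole of both.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:all}, a tuple $\eta\in W$ is of the form $\omega^w$ exactly when $\sum_kt_k^*\eta=0$. The derivative at $h$ of the root $t_k$ in the direction $w$ is $-w_c(t_k)/h_c'(t_k)$. By the residue theorem, the value of $\sum_kt_k^*\eta$ on this direction is $\sum_P\langle w/h,\eta\rangle_P$. As a function of $h$, the term of index $P$ is rational and homogeneous of degree $-1$, and has poles only along $\ell_P(h)=0$. So the sum vanishes identically if and only if each term does. By Taylor expansion at $h_0$, this means that $\langle B_P,\eta\rangle_P=0$ for all $P$.

(2) Otherwise, keep $\omega^{h(x^\circ)}$ on one class of components and replace it by zero on the others. By (1) the result is an Abelian relation. It gives a relation \eqref{eq:quadric} with smaller support, contrary to Lemma~\ref{lem:local}.

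(3) The bilinear form $\langle fg,\omega^{h_0}\rangle_P$ on $A_P$ is nondegenerate, and $B_P$ is isotropic by (1). So $2\dim B_P\leq\dim A_P$. Let $K$ be the number of components and $\nu=\sum_c\deg N_c$. Then $\dim A=2n+2K+\nu$ and $\dim W=\dim A-K$. The element $1\in B$ annihilates $W$, so
\[
n+1\geq\dim W-\dim B+1\geq\tfrac12\dim A-K+1=n+1+\tfrac12\nu .
\]
Hence equality holds throughout.

(4) If $s,s'$ are two points of a component $c$, then
\begin{equation}\label{eq:ratio}
\frac{h_c(s)}{h_c(s')}=\prod_{k\in c}\frac{s-t_k}{s'-t_k}.
\end{equation}
Let $P$ lie on $c$ and on $c'\neq c$, and suppose that it is not a pole of $c$. Join $c$ to $c'$ by a chain of distinct adjacent components, and close the chain through $P$. The product of the ratios \eqref{eq:ratio} around this cycle does not depend on $h$. Its logarithmic derivative is an Abelian relation whose form on $c$ has a pole at $P$. This contradicts \eqref{eq:all}.
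\end{proof}

From now on, normalize $N_c=1$. Then $\deg D_c=d_c+2$, and any real point that is not a pole may serve as $t=\infty$.

\subsection{Global coordinates}

The arcs $[\gamma_k]$ extend analytically across the zeros of $\gamma_k$. So $t_k$ extends to an analytic map $I_k\to\R\PP^1$.

\begin{lemma}\label{lem:global}
\leavevmode
\begin{enumerate}
\item There are rational functions $r_c$, with zeros and poles in $\CC$ only at poles of $c$, such that for $k\in c$ and
\[
\rho_k=|r_c|^{\eps_k/2}|D_c|^{-1/2},
\]
the density $\rho_k|\dd t|$ is positive and analytic on $\R\PP^1$ away from the poles. The members of $\Laws(F)$ are
\begin{equation}\label{eq:family}
\mu_k\propto\exp(\eps_k\Phi_k^w)\;t_k^*(\rho_k|\dd t|),\qquad w\in\Theta,
\end{equation}
where $\Theta\subset V$ has nonempty interior.
\item Each $t_k$ is an immersion and avoids the poles.
\item For every $x\in I$ there is $h(x)\in V$ such that each $h(x)_c$ is nonzero and has the roots $t_k$, $k\in c$. In particular $\ell_P(h(x))\neq0$ at every junction.
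\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\dd\Phi_k^w=t_k^*\omega^w$ persists on $I_k$, and its left side is regular for all $w$. So $t_k$ avoids the poles.

In the coordinates $t_k$ one has $\lambda_k=h_c'(t_k)/D_c(t_k)$. On a conic, the two values of $h_c'$ are opposite and cancel in \eqref{eq:jacobian}. On a line, $h_c'=h_c(s)/(s-t_k)$ for any pole $s$. There are as many input lines as output lines. Pair them, join each pair by a chain of adjacent components, and apply \eqref{eq:ratio} along the chain. This gives
\[
\prod_{c\text{ a line},\ k\in c}(h_c')^{\eps_k}=\text{constant}\cdot\prod_c\prod_{k\in c}r_c(t_k),
\]
where $r_c$ has zeros and poles as stated, and has degree $-1$ on input lines, $1$ on output lines and $0$ on conics. So $\rho_k$ is of order $|t|^{-2}$ at infinity, and $\rho_k|\dd t|$ is positive and analytic there too. By \eqref{eq:jacobian}, these densities satisfy \eqref{eq:density} near $x^\circ$.

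By \eqref{eq:all}, each member of $\Laws(F)$ therefore satisfies
\[
\exp(\psi_k-\eps_k\Phi_k^w)\dd z=\text{constant}\cdot t_k^*(\rho_k\dd t)
\]
near $x^\circ$, for some $w\in V$. Both sides are analytic on $I_k$, so the identity holds on $I_k$. The left side never vanishes, so $t_k$ is an immersion. The set $\Theta$ is convex and spans $V$ affinely. This proves (1) and (2).

For (3), regard $\gamma_1(x_1)\wedge\dots\wedge\gamma_n(x_n)$ as an element of $V$. Near $x^\circ$, its restriction to each $c$ is a multiple of the polynomial with roots $t_k$, $k\in c$. By analyticity this holds on all of $I$. Normalizing, and taking limits at points where the wedge product vanishes, gives a nonzero $h(x)$ with this property. If $h(x)_c=0$, then on each adjacent component $h(x)$ vanishes at a pole, and hence identically by (2). Lemma~\ref{lem:residues}(2) would then give $h(x)=0$.
\end{proof}

For $y=(x_2,\dots,x_n)$ near $(x_2^\circ,\dots,x_n^\circ)$, let $V_y\subset V$ be the plane annihilated by $\gamma_2(x_2),\dots,\gamma_n(x_n)$. It contains $h(x_1,y)$ for all $x_1\in I_1$. If $c$ is the component of the first input, then
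\begin{equation}\label{eq:pencil}
w\mapsto w_c\ \text{ is injective on }V_y,
\end{equation}
since otherwise the root $t_1$ of $h(x_1,y)_c$ could not vary with $x_1$.

\begin{lemma}\label{lem:ends}
If $t_k$ has a limit at an end of $I_k$, then this limit is a pole.
\end{lemma}

\begin{proof}
By the symmetry between $F$ and $F^{-1}$, assume $k=1$. Suppose that the limit $s\in c$ is not a pole, and arrange that $s\neq\infty$. The points $[h(x)]$ fill an open set. So for $y$ in a nonempty open set $O$, the condition $w_c(s)=0$ defines a line in $V_y$, spanned by an analytic vector $h^*(y)$. This line is the limit of $[h(x_1,y)]$, and $h_c^*\neq0$ by \eqref{eq:pencil}. Shrink $O$ so that each $h^*_{c'}$ is zero either for all $y$ or for none. Let $Z$ be the set of components on which it is zero.

\emph{Step 1: $Z$ is empty.} Suppose not. Let $m$ be the number of inputs on $Z$, and let $V_Z$ consist of the $w\in V$ vanishing on $Z$. These $m$ inputs vary independently and are roots determined by the class of $h(x)$ in $\PP(V/V_Z)$. So $\dim V/V_Z\geq m+1$, that is, $\dim V_Z\leq n-m$. On the other hand, $n-1-m$ of the inputs $x_2,\dots,x_n$ lie outside $Z$. They vary independently and are roots of nonzero restrictions of $h^*(y)$. So the vectors $h^*(y)\in V_Z$ span a space of dimension at least $n-m$. It follows that $w_c(s)=0$ for all $w\in V_Z$.

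Let $W_Z\subset W$ consist of the tuples vanishing on $Z$. By Lemma~\ref{lem:residues}(1), $V_Z\otimes\CC$ is the annihilator of $B$ in $W_Z$. Let $f$ equal $1/(t-s)$ on $c$ and $0$ on the other components. By the residue theorem, $\langle f,\eta\rangle=-(\eta_c/\dd t)(s)$, which vanishes on $V_Z\otimes\CC$. Hence there is $b\in B$ with $\langle f-b,W_Z\rangle=0$. In $\CC[t]/(D_{c'})$, only the constants annihilate all forms $g\dd t/D_{c'}$ with $\deg g\leq\deg D_{c'}-2$. So, after adding a constant to $f$ on each component, $f\equiv b$ modulo $D_{c'}$ for every $c'\notin Z$.

Now let $\eta\in V_Z\otimes\CC$. Then $f\eta\in W_Z$, because $\eta_c$ vanishes at $s$, and $\langle b',f\eta\rangle=\langle b'b,\eta\rangle=0$ for all $b'\in B$. Thus $V_Z\otimes\CC$ is stable under multiplication by $f$. It follows that $\eta_c$ vanishes at $s$ to infinite order. This contradicts $h_c^*\neq0$.

\emph{Step 2.} Fix $y\in O$ and let $x_1$ tend to the end of $I_1$. Since $Z$ is empty, every $t_l(z_l)$ converges to a root of $h^*(y)$. Since $F$ is a homeomorphism, some output $z_l$ tends to an end of $I_l$ along a sequence. The lift of $t_l$ to the universal cover of $\R\PP^1$ is monotone. So $t_l$ has a limit at that end, and this limit is a root of $h^*(y)$.

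There are only finitely many such limit points. If the one in question is the point $s$ of $C$, then $l\in c$ by Lemma~\ref{lem:residues}(4), and $s$ is a double root of $h_c^*(y)$. In every case, $h^*(y)$ satisfies one of finitely many linear conditions independent of $w_c(s)=0$. So $[h^*(y)]$ stays in a finite union of projective spaces of dimension $n-2$. This is impossible, because its $n-1$ roots $t_2,\dots,t_n$ vary independently.
\end{proof}

\begin{lemma}\label{lem:arcs}
Either $F$ is equivalent to an orthogonal map, or each $t_k$ is a diffeomorphism from $I_k$ onto an arc whose ends are two distinct poles.
\end{lemma}

\begin{proof}
Fix $w\in\Theta$ vanishing at no junction. If $c$ has no real pole, then by Lemma~\ref{lem:ends} the map $t_k$, $k\in c$, is the universal cover of $\R\PP^1$. A deck transformation multiplies the measure \eqref{eq:family} by a constant, so this measure is infinite. Hence every component has a real pole, and each $t_k$ is a diffeomorphism onto a component of the complement of the real poles.

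Near a real pole $s$ of order $m\geq2$, a primitive of $\omega^w$ is asymptotic to a nonzero multiple of $(t-s)^{1-m}$, while $\rho_k$ behaves like a power of $|t-s|$. If a conic has only one real pole, then its order is even and the arc approaches it from both sides, so \eqref{eq:family} is infinite. If a conic has a triple pole, then this pole is an end of the input arc and of the output arc. The primitive has the same sign on both sides of it, so one of the two measures is infinite. Therefore every conic has at least two real poles, and all its poles have order at most two.

It remains to consider a line $c$ with only one real pole. By symmetry, assume that it carries the first input. By \eqref{eq:pencil}, as $x_1$ varies, $[h(x_1,y)]$ covers all of $\PP(V_y)$ except one point $[h^*]$. For a real junction $P$, the form $\ell_P$ has a zero on $\PP(V_y)$, so $\ell_P(h^*)=0$ by Lemma~\ref{lem:global}(3). Consequently $h^*$ vanishes identically on each conic, since it vanishes at two poles and at the input point.

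Suppose that $c$ has a nonreal pole, at a junction $P$. This pole is simple, and $\ell_P(h^*)\neq0$ because $h_c^*$ is nonzero and has its root at the real pole. Since $\langle1,\omega^w\rangle_P=0$, a second component passes through $P$. It cannot be a conic. So it is a real line through $P$ and $\bar P$, and equals $c$, which is absurd.

Thus $c$ has a triple pole, at a real junction $P$. Let $T$ be the set of lines with a triple pole at $P$. On each $c'\in T$, move this pole to $t=\infty$ and rescale $t$ so that
\[
\omega^v=\sigma_{c'}\bigl(\ell_P(v)\,t-g_{c'}(v)\bigr)\dd t\qquad(v\in V),
\]
with $\sigma_{c'}=\pm1$ and $g_{c'}\in V^*$. If $\ell_P(v)=0$, then only triple poles contribute to the identity $\langle(v/h_0)^2,\omega^{h_0}\rangle_P=0$, which becomes $\sum_{c'\in T}\sigma_{c'}g_{c'}(v)^2=0$. On the chart $\ell_P(h)=1$, the root on $c'$ is the affine function $t_k=g_{c'}(h)$. Hence $\sum_{c'\in T,\,k\in c'}\sigma_{c'}\dd t_k^2=0$.

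By Lemma~\ref{lem:local}, all $2n$ variables occur in this relation. So in these coordinates $F$ is an affine map of $\R^n$. Finiteness of \eqref{eq:family} requires $\eps_k\sigma_{c'}\ell_P(w)<0$ whenever $k\in c'$. The relation therefore reads $\sum_k\eps_k\dd t_k^2=0$, and $F$ is orthogonal after a translation.
\end{proof}

\subsection{Reconstruction of the network}

\begin{lemma}\label{lem:network}
In the second case of Lemma~\ref{lem:arcs}, $F$ is equivalent to the reversal map of a network whose gates are the components of $C$ and whose states are the junctions.
\end{lemma}

\begin{proof}
\emph{Step 1: the poles.} The point $[h]$ is a rational function of the inputs $t_1,\dots,t_n$. Each output is rational in $[h]$ and the inputs, since it is the root of a linear polynomial or the second root of a quadratic one. The same holds with inputs and outputs exchanged. So M\"obius maps of the arcs onto $(0,\infty)$ turn $F$ into a birational diffeomorphism of the orthant.

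Let $Q_k$ be the quadratic polynomial vanishing at the ends of the $k$-th arc. By Lemma~\ref{lem:orthant}, the measures $|\dd t/Q_k|$ satisfy \eqref{eq:density}. By \eqref{eq:all}, there is $w_1\in V$ with
\[
-Q_k'/Q_k=\eps_k(w_1)_c/D_c+\rho_k'/\rho_k\qquad(k\in c).
\]
These are identities between rational functions of $t$. Adding them for the two variables $k,l$ of a conic shows that $D_c$ is proportional to $Q_kQ_l$. On a line, $D_c$ is a real cubic with at least two distinct real zeros. Thus all poles are real and have order at most two.

The members of $\Laws(F)$ are now the measures $\exp(\eps_k\Phi_k^w)|\dd t/Q_k|$ with $w\in\Theta-w_1$. Fix such a vector $w^\circ$ vanishing at no junction. Since $|\dd t/Q_k|$ is infinite at both ends, and $\omega^{w^\circ}$ has poles there,
\begin{equation}\label{eq:decay}
\eps_k\Phi_k^{w^\circ}\to-\infty\quad\text{at both ends of the $k$-th arc.}
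\end{equation}
In particular, the two arcs of a conic are different.

\emph{Step 2: the states.} Suppose that $m_1$ simple poles and $m_2$ double poles lie at $P$, so that $\dim A_P=m_1+2m_2$. The algebra $B_P$ is spanned by $1$ and by a subspace of the nilradical of $A_P$, and this nilradical has dimension $m_2$. If $m_2=0$, then Lemma~\ref{lem:residues}(3) gives $m_1=2$; call $P$ a transit state. If $m_2>0$, then the condition $\langle f,\omega^{h_0}\rangle_P=0$ is nontrivial on the nilradical. So $\dim B_P\leq m_2$, which forces $m_1=0$; call $P$ a holding state.

A simple pole is declared a column label of its component if the residue of $\omega^{w^\circ}$ there is positive, and a row label otherwise. A double pole is both. The two residues at a transit state are opposite, so this state labels one row and one column. For $w\in V$ and a transit state $P$, let $w(P)$ be the residue of $\omega^w$ at the column label. For a holding state, let $w(P)=\ell_P(w)$, with the sign of $\ell_P$ chosen so that $w^\circ(P)>0$.

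\emph{Step 3: the gates.} By \eqref{eq:decay}, simple poles at the ends of input arcs label columns, and simple poles at the ends of output arcs label rows. By the residue theorem, a line with three simple poles is therefore a split or a merge. A line with a double pole is a source or a sink. A conic is a crossing, a bypass or a bridge, according as its arcs share no end, one end or both ends. Distinct poles of a component are distinct states, because the component is embedded.

On a component with an input, choose the coordinate $x$ so that the input arc is $(0,\infty)$, with a double pole $p$ at $\infty$ if there is one. For a split or a crossing, scale $x$ so that $a$ lies at $-1$, and let $b'$ be the pole at $0$. In the other cases, scale $x$ so that $\omega^w=(-w(p)+O(1/x))\dd x$ at infinity. This is possible by \eqref{eq:decay}, since the leading coefficient is a multiple of $\ell_p(w)$.

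Define $\kappa>0$ by placing the pole $a'$ of a crossing, or the pole $a$ of a bypass, at $-1/\kappa$. For a bridge, define $\kappa>0$ and $j$ by the expansion $\omega^w=(w(p')/(\kappa x^2)+j/x+O(1))\dd x$ at $0$. A rational form is determined by its polar parts. So $\omega^w$ is the logarithmic differential of the input density in \eqref{eq:laws}. Merges and sinks are treated in the same way, using $u$ and $-\omega^w$.

On a crossing, a bypass and a bridge, take respectively
\[
u=-\frac{1+\kappa x}{\kappa(1+x)},\qquad u=-x-\frac1\kappa,\qquad u=-x
\]
as a second coordinate on the conic. It maps the output arc onto $(0,\infty)$. Comparing polar parts again shows that $-\omega^w$ is the logarithmic differential of the output density in \eqref{eq:laws}.

The residues of $\omega^w$ sum to zero on each component and at each junction. This says that the numbers $w(s)$ and $j$ form a flow. The graph of arrows is connected by Lemma~\ref{lem:residues}(2). By Lemma~\ref{lem:flows}, the positive flow $w^\circ$ lifts to a positive circulation, so this graph is strongly connected. Thus the gates form a network. The space $V$ embeds in its space of flows, and the two coincide because both have dimension $n+1$.

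\emph{Step 4: the map.} Let $R$ be the reversal map of this network. In the notation \eqref{eq:likelihood}, for every flow $w$,
\[
L^w=\hat L^w\circ R\qquad\text{and}\qquad L^w=\hat L^w\circ F+\text{constant}.
\]
Given $x$, let $\pi$ and $m$ be the stationary measure and the fluxes of the chain with inputs $x$. Take the positive flow with $w(s)=\pi(s)$ and lift $\alpha=m$. Each term $m(e)\log q-\pi(e^-)q$ is largest at $q=m(e)/\pi(e^-)$, so $x$ maximizes $L^w$. Hence both $F(x)$ and $R(x)$ maximize $\hat L^w$. By \eqref{eq:laws}, this function is strictly concave in $(\log u_1,\dots,\log u_n)$. Therefore $F(x)=R(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It only remains to remove the assumption that there are no walls. Let $F$ be irreducible with $r(F)=n+1$, and let $F_0$ be its restriction to a cell. By analyticity, $F_0$ is irreducible and has no walls. Conditioning on the cell sends $\Laws(F)$ into $\Laws(F_0)$. By Lemma~\ref{lem:walls} and the rank bound, restriction is an isomorphism $V(F)\to V(F_0)$.

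By Lemmas~\ref{lem:arcs} and~\ref{lem:network}, $F_0$ is equivalent to an orthogonal map or a reversal map. In both cases $V(F_0)$ contains a relation all of whose entries are unbounded at both ends of their intervals. The entries of elements of $V(F)$ are continuous across walls. So the cell is all of $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reducible}]
The minimal blocks $\mathcal B$ are pairwise disjoint, their sizes $n_{\mathcal B}$ are at least two, and the maps $F_{\mathcal B}$ are irreducible. Taking marginals gives a linear map $V(F)\to\bigoplus_{\mathcal B}V(F_{\mathcal B})$.

Consider an element of its kernel for which, at a fixed generic point, $\Phi_i'=0$ for all inputs outside the minimal blocks. Then all its first derivatives vanish there. If it were nonzero, Lemmas~\ref{lem:local} and~\ref{lem:walls} would produce a block disjoint from every minimal block, which is impossible. So the kernel has dimension at most $n-\sum_{\mathcal B}n_{\mathcal B}$. By Theorem~\ref{thm:main},
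\[
r(F)\leq n+\sum_{\mathcal B}\bigl(r(F_{\mathcal B})-n_{\mathcal B}\bigr)\leq n+N,
\]
and $N\leq n/2$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Quadrirational Yang--Baxter maps}

The three maps of \cite{SU} are the reversal maps of networks with two square gates. Give these gates the constants $\kappa=1/\alpha$ and $\kappa=1/\beta$, and rescale the variables so that their patterns are
\[
\begin{pmatrix}1&\alpha x\\ \alpha u&\alpha xu\end{pmatrix},\qquad
\begin{pmatrix}1&\beta y\\ \beta v&\beta yv\end{pmatrix}.
\]
Let the column labels of each gate be the row labels of the other. For two crossings, two bypasses and two bridges, stationarity becomes respectively
\begin{align*}
\frac{\alpha x(1+u)}{1+\alpha u}&=\frac{\beta v(1+y)}{1+\beta y},&
\frac{\alpha u(1+x)}{1+\alpha x}&=\frac{\beta y(1+v)}{1+\beta v};\\
\alpha x(1+u)&=\beta v(1+y),& \alpha u(1+x)&=\beta y(1+v);\\
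\alpha xu&=\beta yv,& \alpha x+\beta y&=\alpha u+\beta v.
\end{align*}
The positive solutions have
\[
u=\frac y\alpha\,\frac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\qquad
u=\frac y\alpha\,\frac{\beta+\alpha x+\beta y}{1+x+y},\qquad
u=\frac y\alpha\,\frac{\alpha x+\beta y}{x+y},
\]
and $v$ is obtained by exchanging $(x,\alpha)$ with $(y,\beta)$. These are $\HIp$, $\HIIp$ and $\HIIIA$. Their three parameters are the coordinates of a flow.

\subsection{Further examples}

\begin{example}
Take one holding state with two sources, which feed a merge followed by a sink. The reversal map is the Lukacs map $(x+y,\,y/x)$.

Take two holding states $p,p'$ joined by a bridge with $\kappa=1$, and a source at $p$ which feeds a sink at $p'$. The reversal map is
\[
(x,y)\mapsto\Bigl(x+y,\ \frac1x-\frac1{x+y}\Bigr),
\]
which is equivalent to the Matsumoto--Yor map.
\end{example}

\begin{example}
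In a strongly connected directed graph, replace each edge by a source feeding a sink. This gives the time reversal of a continuous-time chain with independent gamma rates. For two states, with rates $x_1,x_2$ in one direction and $x_3$ in the other, the map is
\[
\Bigl(x_1+x_2,\ \frac{x_1x_3}{x_1+x_2},\ \frac{x_2x_3}{x_1+x_2}\Bigr).
\]
In reciprocal variables, this is the involution behind the Burke property of \cite{Sep}. If instead each vertex is replaced by a tree of merges followed by a tree of splits, one obtains the reversal of Dirichlet environments \cite{Sab} in stick-breaking coordinates.
\end{example}

Every irreducible network yields a characterization theorem through Theorem~\ref{thm:main}. The last example gives one in each dimension $n\geq3$.

\begin{example}
Arrange $n\geq3$ holding states $p_i$ in a cycle, with a bridge of constant $\kappa_i$ from $p_i$ to $p_{i+1}$. Then $\pi(p_{i+1})/\pi(p_i)=\kappa_ix_iu_i$, and the current $\pi(p_i)(x_i-u_i)$ does not depend on $i$. Linearizing at the fixed point $x_i=u_i=\kappa_i^{-1/2}$ gives
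\[
\dd u_i=\dd x_i-2\,\frac{\sum_l\sqrt{\kappa_l}\dd x_l}{\sum_l\sqrt{\kappa_l}} .
\]
No off-diagonal entry of this matrix vanishes, so the reversal map is irreducible. Hence independent inputs with positive continuous densities have independent outputs if and only if their laws are
\[
\mu_i(\dd x)\propto x^{j-1}\exp\Bigl(-\theta_ix-\frac{\theta_{i+1}}{\kappa_ix}\Bigr)\dd x
\]
for some $j\in\R$ and $\theta_1,\dots,\theta_n>0$, where $\theta_{n+1}=\theta_1$.
\end{example}

\end{document}
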